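# Cumulative Scaling of the Zero-Field-Cooled Magnetization in Ising Spin Glasses: A Low-Temperature Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi *et al.* inferred from data that the zero-field-cooled (ZFC) magnetization of an Ising spin glass depends on the heating schedule through one cumulative length. We derive this law for the Gaussian Edwards–Anderson (EA) model with heat-bath dynamics, started in its ground state, in the low-temperature limit. The scaling function is identified, and the law is extended to arbitrary staircases of temperature and field. It holds at all lengths in mesoscopic cubes and infinite bars, and at short lengths in any volume. In arbitrarily large volumes and at all lengths, the responding droplets have an exponentially bounded size distribution. No assumption about the spin-glass phase is made.

---

The magnetization of a spin glass depends on how long the sample has spent at each temperature [1]. Bernardi, Yoshino, Hukushima, Takayama, Tobo and Ito [2] found that, for ZFC heating runs with stops, this dependence collapses to

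$$m/h=\chi_{\rm ZFC}(L,R).\tag{1}$$

Here $R$ is the domain size when the field $h$ is switched on. The length $L$ is accumulated over steps of duration $\tau_i$ at temperatures $T_i$ according to

$$L_i^{z_i}=L_{i-1}^{z_i}+\tau_i,\qquad z_i=T_c/(b_{\rm f}T_i),\qquad L_0=0,\tag{2}$$

where $b_{\rm f}$ is a fitted constant. Their evidence came from Fe$_{0.5}$Mn$_{0.5}$TiO$_3$ and from simulations of the three-dimensional Gaussian EA model.

In this letter we prove a stronger form of Eq. (1) for that model, in the quasi-equilibrium case $R=\infty$ and to leading order at low temperature. We also prove that the droplets involved have sizes bounded independently of the sample, which Ref. [2] deduced from the fitted growth law.

The picture behind Eq. (1) is that of independent two-level systems [3], identified with droplets by Fisher and Huse [4]. That theory postulates that droplets respond independently and that large ones have large barriers. Later experiments and simulations found departures from cumulative aging, attributed to temperature chaos [5], and nonlinear corrections to superposition [6]; see the review [7]. Analytical treatments have used hierarchical lattices with a coarse-grained dynamics [8]. Rigorous work on EA droplets concerns their energy and geometry [9,10]. In particular, Chatterjee [10] proved that the cheapest droplet through a typical bond has a mean volume that diverges with the sample, so low energy alone does not bound droplet sizes. We know of no earlier proof that a bounded barrier does so, and of no derivation of Eq. (1) from the EA dynamics.

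We consider $H=-\sum J_{xy}s_xs_y-h\sum s_x$ on a periodic box of $N$ sites in dimension $d\ge2$, with all sides at least 6. The nearest-neighbor couplings are independent standard Gaussians. Each spin flips at rate $1/(1+e^{\Delta H/T})$. The initial state $\sigma$ is one of the two zero-field ground states, chosen by a fair coin.

A configuration is labeled by the set $A$ of spins reversed relative to $\sigma$. Its energy above $\sigma$ is $E(A)+2hM(A)$, where

$$E(A)=2\sum_{e\in\partial A}w_e\ge0,\qquad w_{xy}=J_{xy}\sigma_x\sigma_y,\qquad M(A)=\sum_{x\in A}\sigma_x,\tag{3}$$

and $\partial A$ is the set of bonds leaving $A$. Both $E$ and $M$ are additive over the connected components, or *clusters*, of $A$. A *droplet* is a nonempty connected set $D$. Its barrier $b(D)$ is the minimum, over single-flip paths from $\emptyset$ to $D$, of the largest $E$ on the path. Define

$$\rho_D(B)=\lim_{t\downarrow0}\frac{P[E(D)\le t,\ b(D)<B]}{t},\qquad \chi_N(B)=2\sum_{D\ni0,\ |D|<N}\rho_D(B).\tag{4}$$

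The existence of the limit is shown below.

A protocol consists of $k$ steps with

$$T_i=\theta_i\varepsilon,\qquad h_i=\kappa_i\varepsilon,\qquad \tau_i=e^{B_i/T_i}.\tag{5}$$

The numbers $\theta_i>0$, $B_i>0$ and $\kappa_i\in\mathbb R$ are fixed, and $\varepsilon\to0$. Heating, cooling and stops may occur in any order. Let $m$ be the final magnetization per spin, averaged over disorder and dynamics, and put $B=\max_iB_i$.

For $U_i=(T_c/b_{\rm f})\ln L_i$, Eq. (2) gives $0\le U_i-\max(U_{i-1},B_i)\le T_i\ln2$. Hence $B$ is the limiting value of $(T_c/b_{\rm f})\ln L$.

Our results are the following. In them $n_0=\exp[C_0(1+B^2)]$, where $C_0$ depends only on $d$.

**(I)** *For every box, every $B>0$ and $1\le n<N$,*

$$\sum_{D\ni0,\ |D|=n}\rho_D(B)\le Cn\,e^{-n/n_0}.\tag{6}$$

*For $0<B<B'$, the difference $\chi_N(B')-\chi_N(B)$ has a positive lower bound independent of the box.*

By Helly's theorem, any sequence of boxes therefore has a subsequence on which $\chi_N$ converges pointwise to a finite, strictly increasing function $\chi$.

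**(II)** *For every protocol and every fixed $n$, uniformly in $N\ge\ln^3(1/\varepsilon)$, the final state satisfies $\overline{E(A)}\le C\varepsilon^2N$ and*

$$P[\,0\text{ lies in a cluster of at least }n\text{ spins}\,]\le C\varepsilon\,e^{-n/4n_0}+o(\varepsilon).\tag{7}$$

**(III)** *Let $\varepsilon\to0$ along boxes with $N\ge\ln^3(1/\varepsilon)$ and $\chi_N\to\chi$. Let each $B_i$ be a continuity point of $\chi$, which excludes at most countably many values. Assume one of the following:*

- *(a) $N\le\varepsilon^{-\alpha}$ for some $\alpha<1$.*
- *(b) $N$ is unrestricted and $B<B_0$, where $B_0>0$ depends only on $d$ and the $\theta_i,\kappa_i$.*
- *(c) $N$ is unrestricted and all sides of the box but one are fixed.*

*Then, with $B_i^*=\max_{j\ge i}B_j$ and $\chi(B^*_{k+1})=0$,*

$$\frac m\varepsilon\ \longrightarrow\ \sum_{i=1}^k\kappa_i\,[\chi(B_i^*)-\chi(B_{i+1}^*)].\tag{8}$$

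For a constant field $h\neq0$ the sum telescopes to

$$m/h\ \longrightarrow\ \chi(B).\tag{9}$$

This is Eq. (1) at $R=\infty$, with no explicit dependence on any temperature or on $h/T$.

We begin the proofs with the distribution of $w$. Constants $C,c>0$ never depend on $N$ or $\varepsilon$. They depend only on $d$ in the static estimates unless stated otherwise, and may also depend on the protocol in the dynamical ones.

For fixed $\sigma$ the map $J\mapsto w$ preserves the Gaussian measure. Thus $\sigma$ is uniform and independent of $w$, and $w$ has density

$$p(w)=2^{N-1}\,\mathbf 1_{\mathcal K}(w)\prod_e g(w_e),\qquad \mathcal K=\{w:\ E(A)\ge0\text{ for all }A\},\tag{10}$$

where $g$ is the standard Gaussian density. Increasing any $w_e$ keeps $w$ in $\mathcal K$. Given the other bonds, $w_e$ is a Gaussian conditioned on a half-line $[c_e,\infty)$. This monotonicity and the critical value $c_e$ are standard tools [9,11].

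The hazard rate $\lambda(x)=g(x)/\int_x^\infty g$ is increasing, 1-Lipschitz and at most $1+|x|$. By monotonicity of $\mathcal K$, the conditional density of two bonds given the rest is at most $\lambda(w_e)\lambda(w_{e'})$.

It follows that two different cheap excitations rarely coexist. For distinct bonds $e,e'$ and $t\le1/2$,

$$P[\,\exists A,A':\ E(A),E(A')\le t,\ \ e\in\partial A,\ \ e'\in\partial A'\setminus\partial A\,]\le Ct^2\ln^2t.\tag{11}$$

To see this, fix all other bonds. The least energies of sets cutting only $e$, only $e'$, or both are nonnegative. They have the forms $2(w_e-y_1)$, $2(w_{e'}-y_2)$ and $2(w_e+w_{e'}-y_3)$. The event therefore lies in two parallelograms, each of area $t^2/4$. We use the density bound where $|w_e|,|w_{e'}|\le\ln(1/t)$, and the Gaussian tail of $|w_e|=|J_e|$ elsewhere.

Next we show that the density of states is flat near zero, uniformly in $N$. Fix a droplet $D$ and a bond $e\in\partial D$. Let hats denote values obtained after lowering $w_e$ to $c_e$, and set

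$$\rho_D(B)=\tfrac12\,\overline{\lambda(c_e)\,\mathbf 1\{\hat E(D)=0,\ \hat b(D)<B\}}.$$

If $\hat E(D)=0$, then $E(D)=2(w_e-c_e)$ and $\hat b\le b\le\hat b+E(D)$. The conditional probability that $E(D)\le t$ is then $t\lambda(c_e)/2+O(t^2[1+\lambda(c_e)^2])$, and $\lambda(c_e)\le1+|J_e|$.

If $\hat E(D)>0$, some $A$ with $e\in\partial A$ has $E(A)<E(D)$. Then $\partial D\not\subset\partial A$, since inclusion would give $E(A)=E(D)+E(A\triangle D)\ge E(D)$. So Eq. (11) applies when $E(D)\le t$. Altogether,

$$t\rho_D(B-t)-O(t^2)\le P[E(D)\le t,\ b(D)<B]\le t\rho_D(B)+O(t^2\ln^2t),\tag{12}$$

with constants depending only on $d$ and $|D|$. The function $\rho_D$ just defined is left-continuous, so it is the limit in Eq. (4).

We now come to the main estimate. Write $e'\sim e$ for distinct bonds sharing a site. Call $e$ a *$\Gamma$-anchor* if its margin $w_e-\sum_{e'\sim e}|w_{e'}|$ is at least $\Gamma$. These are strengthened versions of the supersatisfied bonds of Refs. [9,11]. The first flip of an endpoint of an anchor raises $E$ by at least $2\Gamma$, whatever the other spins do.

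Call $D$ *$\Gamma$-free* if none of its internal bonds is a $\Gamma$-anchor. We claim that for $\Gamma\ge1$, $n_1=e^{C\Gamma^2}$ and $1\le n\le N$,

$$P[\,\exists\ \Gamma\text{-free droplet }D\ni0:\ |D|=n,\ E(D)\le n/n_1\,]\le3e^{-n/n_1}.\tag{13}$$

The proof inserts anchors into $D$ in many ways, as in Kesten's pattern theorem [12]. The additional step is to strengthen all internal bonds slightly, which makes $D$ almost recoverable from the modified couplings.

Let $\mathcal G$ be the event that, for every droplet $D\ni0$ of size $n$, the sum of $w_e^2$ over bonds touching $D$ is at most $C_1n$. There are at most $C^n$ such droplets, and the $w_e^2=J_e^2$ are independent. Hence $P(\mathcal G^c)\le e^{-n}$ for large $C_1$.

Suppose $\mathcal G$ holds and $n\ge2$. By Markov's inequality, at least $n/4$ internal bonds of $D$ satisfy $|w_e|+\sum_{e'\sim e}|w_{e'}|\le C_2$. Among them we select, by a fixed rule, a set $I(w,D)$ of at least $c_1n$ bonds, no two of which share a site.

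Introduce an integer $r\ge2$ and small numbers $a<1/4d$ and $u$, and assume $n\ge r$. Walk around a spanning tree of $D$, starting at 0, and mark every $r$th site. The cubes of radius $r$ about the marks cover $D$. Their union $U$ has $|U|\le Cr^{d-1}n$. There are at most $(2r+1)^{2dn/r}\le e^{Cn/\sqrt r}$ possibilities for $U$, and we fix one.

For $D\subset U$, let $\Omega_D$ be the set of $w\in\mathcal K\cap\mathcal G$ for which $D$ is $\Gamma$-free and $E(D)\le un$. Put $Q=\Gamma+2C_2+2$ and $q=e^{-Q^2}$. For $w\in\Omega_D$ and $S\subset I(w,D)$, form $w'$ by adding $a$ to every internal bond of $D$ and a further $Q$ to each bond of $S$.

Then $w'\in\mathcal K$, and Eq. (10) gives $p(w')\ge e^{-Can}q^{|S|}p(w)$. For fixed $(D,S)$ the map is a translation. Integrating over $w$ and summing over $S$ and $D$, we obtain

$$e^{-Can}(1+q)^{c_1n}\sum_{D\subset U}P(\Omega_D)\le\mathcal N,\tag{14}$$

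where $\mathcal N$ is the largest number of pairs $(D,S)$ that can produce the same $w'$.

The set $S$ is determined by $w'$ and $D$, because it consists exactly of the internal $(\Gamma+1)$-anchors of $w'$. Indeed, bonds of $S$ have margin at least $Q-C_2-1$. Their neighbors have negative margin. All other internal bonds have margin below $\Gamma+4da$.

It remains to count the family $\mathcal F$ of droplets that produce a given $w'$. Each $D'\in\mathcal F$ has energy at most $un$ in $w'$, because its own modification does not touch its boundary. Undoing the modification of any $D\in\mathcal F$ lowers that energy by at least $2a$ for each bond of $\partial D'$ internal to $D$. The result lies in $\mathcal K$, so there are at most $un/2a$ such bonds.

Choose $D$ uniformly from $\mathcal F$. Let $\pi_e$ and $\pi'_e$ be the probabilities that $e$ is internal to $D$ and that $e\in\partial D$, respectively. Averaging the last bound over independent $D,D'$ gives $\sum_e\pi_e\pi'_e\le un/2a$. By the Cauchy–Schwarz inequality,

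$$\sum_e\min(\pi_e,\pi'_e)\le\sqrt{d|U|un/a}\le\gamma n/2,\qquad \gamma=C\sqrt{r^{d-1}u/a}.$$

Predict "internal" for a bond if $\pi_e\ge\pi'_e$, and "boundary" otherwise. For at least half of the $D\in\mathcal F$, at most $\gamma n$ bonds touching $D$ are mispredicted.

Exploring $D$ from the origin in a fixed order examines at most $2dn$ bonds. The positions of the errors in this sequence determine $D$. For $\gamma\le1$ this gives

$$\mathcal N\le2\sum_{j\le\gamma n}\binom{2dn}{j}\le2e^{C\sqrt\gamma\,n}.$$

Inserting this in Eq. (14) and summing over $U$, we find

$$P\Big(\bigcup_D\Omega_D\Big)\le2\exp\{n[C(r^{-1/2}+a+\sqrt\gamma)-c_1q/2]\}.$$

Choose $r$ and $a$, and then $u$, so that the square bracket is at most $-c_1q/4$. This is possible with $r$, $1/a$ and $1/u$ bounded by a constant times a fixed power of $1/q$. Equation (13) follows, since it is trivial for $n\le n_1$.

We also need a version of Eq. (13) that is linear in the energy. From now on, "anchor" and "free" refer to $\Gamma=B+1$. Choose $C_0$ so that $n_0$ is at least twice the value of $n_1$ for $\Gamma+1$. Then, for $n<N$ and $0<t\le\max(2,n/n_0)$,

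$$P[\,\exists\text{ free droplet }D\ni0:\ |D|=n,\ E(D)\le t\,]\le Cnt\,e^{-n/n_0}.\tag{15}$$

For $t>2$ this follows from Eq. (13). For $t\le2$, fix a self-avoiding path of $n$ bonds from the origin. One of its bonds $e$ lies in $\partial D$, and we condition on all bonds except $e$.

The event with $e\in\partial D$ requires $w_e\in[c_e,c_e+t/2]$. If it occurs for one such value, then for every $w_e\in[c_e,c_e+1]$ the same $D$ is $(\Gamma+1)$-free and has $E(D)\le4$. The ratio of the Gaussian masses of these two intervals is at most $Ct(1+|c_e|)$, and $|c_e|\le1+|w_e|$ on the longer one. The Cauchy–Schwarz inequality and Eq. (13) then bound the contribution of $e$ by $Cte^{-n/n_0}$. Summing over the $n$ bonds proves Eq. (15).

Equation (6) now follows. A droplet with $b(D)<B$ is free. By Eq. (11), at fixed $N$ the events $E(D)\le t$ for different $D\ni0$ overlap with probability $o(t)$. We divide Eq. (15) by $t$ and let $t\to0$.

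To complete (I), fix $b_*\in(B,B')$ and let $D=\{0,y\}$ be a pair of neighbors. Let $\Sigma$ be the connected shell of sites at sup-distance one from $D$, and let $F$ be the set of bonds inside $D\cup\Sigma$. With probability at least $1/2$, all $|w_e|\le C$ on $F$.

For such $w$, replace the values on $F$ by any values satisfying

- $w_e\in[Q',Q'+1]$ for bonds inside $\Sigma$,
- $|w_{0y}-b_*/2|\le\eta$ and $|w_e|\le\eta$ on $\partial D$,
- $0\le E(D)\le t$.

For large $Q'$ and small $\eta$ the result is in $\mathcal K$. A set that splits $\Sigma$ cuts a very strong bond. Any other set $A$, after complementing if necessary, avoids $\Sigma$ and has energy $E(A\cap D)+E(A\setminus D)\ge0$.

Moreover $b(D)=b_*+O(\eta)$, because the first flip in $D$ costs this much and the path through $\{0\}$ attains it. The new values have Gaussian measure at least $c(B,B')\,t$ for small $t$. By Eq. (10), their conditional probability given the bonds outside $F$ is no smaller. Thus $\rho_D(B')-\rho_D(B)\ge c(B,B')/2$, which proves (I).

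We turn to the dynamics and prove (II). Until one endpoint of an anchor flips, each does so at rate at most $Ce^{-2(B+1)/T_i}$. The probability of such a flip during the protocol is at most $Ce^{-c/\varepsilon}$, uniformly in the couplings.

Deleting all anchor endpoints from $A$ therefore changes the mean energy per spin by an exponentially small amount, and it leaves only free clusters. For fixed $n$, the deletion affects the event in Eq. (7) only if an anchor within distance $n$ has flipped. By Eq. (13), the whole box is free with probability $o(\varepsilon^2)$.

Let $\mathcal E_i=\overline{E(A)}/N$ after step $i$, and let $P_{i,n}$ be the probability in Eq. (7) at that time. Clusters with $E(D)>u|D|$ contain at most $E(A)/u$ sites in total. The other clusters are controlled by Eq. (15). For $\varepsilon\le u\le1/n_0$ we get

$$P_{i,n}\le Cu\,e^{-n/2n_0}+\mathcal E_i/u+o(\varepsilon).\tag{16}$$

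The free energy cannot increase during a step. Writing $\mathcal S_i$ for the disorder-averaged entropy per spin, we have

$$\mathcal E_i\le\mathcal E_{i-1}+2|h_i|(P_{i-1,1}+P_{i,1})+T_i\mathcal S_i.\tag{17}$$

To bound $\mathcal S_i$, note that $A$ is determined by $\partial A$ together with the state of one anchor endpoint. The entropy of $A$ thus exceeds that of $\partial A$ by $o(\varepsilon)$ on average.

For any $T$, the entropy of $\partial A$ is at most $\langle E\rangle/T+\ln Y$, where $Y=\sum_{\partial A}e^{-E/T}$. Since $E\ge0$, $\ln Y$ is at most the zero-field equilibrium entropy of $\partial A$. That in turn is at most the sum of the entropies of the variables $s_xs_y$.

In equilibrium $\langle s_xs_y\rangle=\tanh(J_{xy}/T+\phi)$, with $\phi$ independent of $J_{xy}$. Integrating over $J_{xy}$ bounds each of these entropies by $CT$. Taking $T=2T_i$ gives $T_i\mathcal S_i\le\mathcal E_i/2+C\varepsilon^2$.

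Now use Eq. (16) in Eq. (17), with $n=1$ and $u=8\varepsilon\max_j(1,|\kappa_j|)$. The result is $\mathcal E_i\le5\mathcal E_{i-1}+C\varepsilon^2$. Since $\mathcal E_0=0$, all $\mathcal E_i\le C\varepsilon^2$. Setting $u=\varepsilon e^{n/4n_0}$ in Eq. (16) yields Eq. (7) and proves (II).

For (III) we must show that a cheap droplet acts as an isolated two-level system. Fix a droplet $D\ni0$, a number $\xi>0$ and a small $\delta>0$. Suppose that $E(D)\le\xi\varepsilon$ and $|b(D)-B_i|>\delta$ for all $i$. Up to an error whose disorder average on this event is $o(\varepsilon)$, we claim that

$$P[D\text{ is a final cluster}\mid w,\sigma]=f\!\left(\frac{E(D)+2h_iM(D)}{T_i}\right),\qquad f(y)=\frac1{1+e^y}.\tag{18}$$

Here $i$ is the last step with $B_i>b(D)$. If there is no such step, the right side is replaced by zero.

Suppose first that only the spins of a set $X\supset D$ can move, and compute barriers within $X$. Assume that $X$ lies in a nonrandom region of at most $\varepsilon^{-\alpha}$ sites. In case (a), $X$ is the whole box.

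Put $K=\ln^2(1/\varepsilon)$, and call a free droplet $D'$ *active* if $E(D')\le K\varepsilon|D'|$. By Eq. (13), the region contains an active droplet of size at least $K$ with probability $o(\varepsilon)$. A smaller active droplet $D'\ne D$ has $\partial D'\neq\partial D$. By Eq. (11), such a droplet coexists with $E(D)\le\xi\varepsilon$ with probability $O(\varepsilon^{2-\alpha}\ln^{10}(1/\varepsilon))=o(\varepsilon)$. We may therefore assume that no droplet other than $D$ is active.

Consider step $i$, started from $A_0\in\{\emptyset,D\}$, and let $W(A)=e^{-[E(A)+2h_iM(A)]/T_i}$. The weights $W(\emptyset)$ and $W(D)$ are bounded above and below. Detailed balance gives, at all times,

$$P_t(A_0\to A)\le W(A)/W(A_0).\tag{19}$$

The expected number of jumps into states with $E>B_i+\delta$ is thus at most $C\tau_ie^{C|X|}e^{-(B_i+\delta)/T_i}$. This tends to zero because $\varepsilon|X|\to0$. With probability tending to one, therefore, no anchor flips. If $b(D)>B_i+\delta$, there is also no passage between $\emptyset$ and $D$.

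The free droplets other than $D$ have total weight

$$z\le|X|\sum_{j\ge1}C^je^{-cKj}\to0.$$

Weights multiply over clusters. So the states other than $\emptyset$ and $D$ that have only free clusters carry weight at most $(1+W(D))(e^z-1)$. By Eq. (19), the step ends in $\{\emptyset,D\}$ with probability tending to one.

If $b(D)<B_i-\delta$, we use a standard path estimate [13]. By the spectral theorem, the function $\varphi(A)=P_{\tau_i}(A_0\to A)/W(A)$ has Dirichlet form at most $1/[W(A_0)\tau_i]$.

An optimal path from $\emptyset$ to $D$ has at most $2^{|X|}$ moves. Each move has conductance $WW'/(W+W')\ge\frac12e^{-b(D)/T_i-C|X|}$. The Cauchy–Schwarz inequality gives

$$|\varphi(D)-\varphi(\emptyset)|^2\le Ce^{C|X|-\delta/T_i}\to0.$$

The two states therefore acquire their Boltzmann ratio, whichever of them the step began in. Induction over the steps proves Eq. (18) for the system $X$, and hence in case (a).

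Cases (b) and (c) reduce to this one. We designate certain spins as *held* and divide the rest into mutually nonadjacent *cells*. An auxiliary dynamics uses the same Poisson clocks and random numbers as the true one, but never flips a held spin. A *fault* is a flip suppressed by this rule. With $\tau=\sum_i\tau_i$, we need three properties:

1. No path from $\emptyset$ with energies at most $B+\delta$ flips a held spin.
2. The size of the cell $X$ of a given site has an exponential tail, and its diameter is at most $2|X|$.
3. The probability of a fault at a given site is $o(\varepsilon\tau^{-d})$.

Assume these for the moment. A disagreement between the two dynamics must spread from a fault along a chain of successive clock rings. A chain of $\ell=\lceil20d\tau\rceil$ steps ends at a given site with probability at most $(2d\tau)^\ell/\ell!\le e^{-\ell}$. Property 3 handles faults within distance $\ell$. The two dynamics thus agree on $D$ and its neighbors except with probability $o(\varepsilon)$.

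If $D$ contains a held spin, then $b(D)>B+\delta$ and Eq. (18) holds with value zero. Otherwise $D$ lies in one cell $X$, and $|X|\le K$ except with probability $o(\varepsilon)$. Cell energies are additive and nonnegative, so restricting a path of the kind in property 1 to $X$ cannot raise its energies. The barrier within $X$ therefore equals $b(D)$, unless both exceed $B+\delta$. The preceding argument now applies.

In case (b), call a site $x$ *soft* if $|\sum_y\pm J_{xy}|\le a_0/2$ for some choice of signs, and hold all other spins. Flipping a held spin changes $E$ by more than $a_0$ in absolute value. This gives property 1 when $B+\delta<a_0$.

Form cells by joining soft sites at distance at most two, so that a held spin touches at most one cell. A site is soft with probability at most $Ca_0$, independently for mutually nonadjacent sites. For small $a_0$, then, $P(|X|\ge j)\le C^j(Ca_0)^{j/(2d+1)}\le e^{-j}$. This is property 2.

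For property 3, let $T_+=\max_iT_i$. Within a cell, Eq. (19) and the trivial bound $P_t\le1$ give

$$P_t(A\to A')\le e^{C|X|-[E(A')-E(A)]/T_+}.$$

Multiplying over steps and summing over intermediate states, we see that the cell is in state $A$ with probability at most $e^{C|X|-E(A)/T_+}$ at all times.

For an adjacent held spin $x$, the larger of $E(A)$ and $E(A\cup\{x\})$ exceeds $a_0$. The fault rate at $x$ is consequently at most $\min(1,Ce^{C|X|-a_0/T_+})$. Its disorder average is at most $Ce^{-c_2/\varepsilon}$, with $c_2$ independent of the $B_i$. Property 3 follows for

$$B<B_0=\min\Big\{a_0,\ \frac{c_2\min_i\theta_i}{d+1}\Big\}.$$

In case (c), call a layer *closed* if all longitudinal bonds joining it to the next layer are $\Gamma'$-anchors. Hold the endpoints of those bonds, and take the stretches between them as cells.

Being an anchor depends only on the nearby $|J|$, since $|w_e|>\sum_{e'\sim e}|w_{e'}|$ forces $w_e>0$. Every third layer is therefore closed independently, with a positive probability that depends on the cross-section and on $\Gamma'$. This is property 2. Faults occur at rate at most $Ce^{-2\Gamma'/T_+}$, so a large fixed $\Gamma'$ gives properties 1 and 3. Equation (18) is now proved in all three cases.

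Finally we sum over droplets. By translation invariance,

$$m=-2\sum_{D\ni0}\overline{\sigma_0\,\mathbf 1\{D\text{ is a final cluster}\}}.$$

By (II), clusters larger than $n$ contribute at most $C\varepsilon e^{-n/4n_0}+o(\varepsilon)$. Clusters with $|D|\le n$ and $E(D)>\xi\varepsilon$ contribute at most $Cn\varepsilon/\xi$.

For each remaining $D$, Eq. (12) bounds the probability that $E(D)\le\xi\varepsilon$ and $|b(D)-B_i|\le\delta$ by

$$\xi\varepsilon\,[\chi_N(B_i+2\delta)-\chi_N(B_i-2\delta)]+o(\varepsilon).$$

The bracket vanishes as $N\to\infty$ and then $\delta\to0$, because $\chi$ is continuous at $B_i$.

Step $i$ is the last one with $B_i>b(D)$ exactly when $B^*_{i+1}\le b(D)<B^*_i$. Put $\Delta_i\rho_D=\rho_D(B_i^*)-\rho_D(B_{i+1}^*)$, with $B^*_{k+1}=0$. We use Eqs. (12) and (18) and the independence of $\sigma$ and $w$. Up to vanishing errors, the contribution of $D$ to $m/\varepsilon$ is

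$$-\frac2{|D|}\sum_i\Delta_i\rho_D\int_0^\xi\overline{M\,f\big((y+2\kappa_iM)/\theta_i\big)}\,dy,$$

where $M$ is a sum of $|D|$ independent signs.

Symmetrize under $M\to-M$ and use $f(y)+f(-y)=1$. As $\xi\to\infty$ the integral tends to

$$-\tfrac12\,\overline{M\int_{-2\kappa_iM}^{2\kappa_iM}f(y/\theta_i)\,dy}=-\kappa_i\overline{M^2}=-\kappa_i|D|.$$

The temperature has dropped out, and $D$ contributes $2\sum_i\kappa_i\Delta_i\rho_D$. We take the limits in the order $\varepsilon\to0$, $\delta\to0$, $\xi\to\infty$, $n\to\infty$, using Eq. (6) for the last. This proves Eq. (8).

Several observations of Ref. [2] follow within the range of (III). Since $\chi$ is strictly increasing, two ZFC runs in the same field with the same limiting magnetization have the same $B$. They then agree under any common continuation in that field, which is the merging of the one-stop and two-stop curves. If the first step has the largest $B_i$, cooling in a fixed field leaves $m$ unchanged, which gives a flat field-cooled curve.

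Equation (8) also goes beyond Eq. (1). It is linear in the fields, so superposition holds at this order even when $h/T$ is not small. Once the field varies, a single length no longer suffices, and the whole sequence $B_1^*\ge\dots\ge B_k^*$ enters.

The limits of these results should be stated plainly. We have not treated finite $R$ or temperatures near $T_c$. At leading order every Arrhenius growth law yields the same variable $B$, so Eq. (9) does not test the power law in Eq. (2). The threshold $B_0$ is very small. For a cube with $N\to\infty$ taken first and $B\ge B_0$, we have proved (I) and (II), and hence $|m|\le C\varepsilon$, but not Eq. (8). What is missing there is a proof that rare distant events cannot catalyze the flip of a droplet.

In summary, low-energy droplets of the Gaussian EA model with bounded barrier have exponentially bounded sizes, uniformly in the volume. This makes the two-level sum for the susceptibility converge and bounds the reversed clusters under every staircase (5). In the three settings of (III), it turns the cumulative scaling of the ZFC magnetization into a theorem with an explicit scaling function.

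---

[1] L. Lundgren, P. Svedlindh, P. Nordblad and O. Beckman, Phys. Rev. Lett. **51**, 911 (1983).

[2] L. W. Bernardi, H. Yoshino, K. Hukushima, H. Takayama, A. Tobo and A. Ito, arXiv:cond-mat/0006059.

[3] J. J. Préjean and J. Souletie, J. Physique **41**, 1335 (1980).

[4] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 373 and 386 (1988).

[5] P. E. Jönsson, H. Yoshino and P. Nordblad, arXiv:cond-mat/0203444; H. Takayama and K. Hukushima, arXiv:cond-mat/0205276; Q. Zhai, R. L. Orbach and D. L. Schlagel, arXiv:2010.01214.

[6] I. Paga *et al.*, arXiv:2207.10640.

[7] E. D. Dahlberg *et al.*, arXiv:2412.08381.

[8] F. Scheffler, H. Yoshino and P. Maass, arXiv:cond-mat/0303116; M. Sasaki and O. C. Martin, arXiv:cond-mat/0310198.

[9] C. M. Newman and D. L. Stein, arXiv:cond-mat/0103395, arXiv:2510.27507 and arXiv:2611.31584.

[10] S. Chatterjee, arXiv:2301.04112.

[11] L.-P. Arguin and M. Damron, arXiv:1110.6913.

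[12] H. Kesten, J. Math. Phys. **4**, 960 (1963).

[13] R. Holley and D. Stroock, Commun. Math. Phys. **115**, 553 (1988).
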